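\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Seven Vertices Dominate Every\\ 3-Transitive Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tournament is called $k$-transitive if its arcs can be coloured with $k$ colours so that each colour class is a partial order. A question of Erd\H{o}s, Sands, Sauer and Woodrow, in the transitive case singled out by P\'alv\"olgyi and Gy\'arf\'as, asks whether every 3-transitive tournament is dominated by three vertices. Bousquet, Lochet and Thomass\'e proved that a bounded number is enough, and their argument gives 810.

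We show that seven vertices are enough. The same bound holds for domination by monochromatic paths in any 3-coloured tournament in which no two vertices reach each other in different colours. We do not determine the best constant.
\end{abstract}

\section{Introduction}

Let $T$ be a finite tournament whose arcs are coloured with $k$ colours. We say that a vertex $u$ \emph{reaches} a vertex $v$ \emph{in colour $i$} if there is a directed path from $u$ to $v$, possibly of length zero, all of whose arcs have colour $i$. A set $S$ of vertices is \emph{monochromatically dominating} if every vertex is reached in some colour by a member of $S$. Write $f(k)$ for the least number such that every $k$-coloured tournament has a monochromatically dominating set of at most that size. In 1982, Sands, Sauer and Woodrow dealt with two colours.

\begin{theorem}[\cite{SSW}]
Every 2-coloured tournament has a monochromatically dominating vertex, that is, $f(2)=1$.
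\end{theorem}

With three colours this fails for a directed triangle whose arcs have different colours. Substituting a copy of this triangle for each of its own vertices shows that $f(3)\geq 3$. The same paper poses the following question, which is also attributed there to Erd\H{o}s.

\begin{question}[\cite{SSW}]\label{qSSW}
Is $f(k)$ finite for every $k$? In particular, is $f(3)=3$?
\end{question}

The first part stayed open, even for $k=3$, until it was answered by Bousquet, Lochet and Thomass\'e.

\begin{theorem}[\cite{BLT}]
We have $f(k)=O(k^{k+2}\log k)$.
\end{theorem}

For three colours, their proof gives $f(3)\leq 3^4\cdot 10=810$. Colinot and Newman~\cite{CN} recently improved the general bound to $O(2^kk^2)$, and a construction of Beaudou, Devroye and Hahn~\cite{BDH} shows that $f(k)=\Omega(2^k/\sqrt{k})$. These results concern the order of growth of $f$, and the second part of Question~\ref{qSSW} remains open.

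P\'alv\"olgyi and Gy\'arf\'as~\cite{PG} studied the case in which every colour class is transitive, and related it to the covering of point sets by boxes. A tournament with such a colouring is called \emph{$k$-transitive}. Here a monochromatically dominating set is a dominating set in the usual sense: every vertex outside it receives an arc from it. They write $p(k)$ for the largest domination number of a $k$-transitive tournament, and observe that $3\leq p(3)\leq f(3)$.

One subclass is fully understood. A \emph{2-majority tournament} is given by three linear orders on its vertices, with an arc from $u$ to $v$ when $u$ is above $v$ in at least two of them. Alon, Brightwell, Kierstead, Kostochka and Winkler proved the following.

\begin{theorem}[\cite{ABKKW}]\label{thmMaj}
Every 2-majority tournament has a dominating set of size at most three.
\end{theorem}

General 3-transitive tournaments are much less rigid. They can contain any bipartite tournament, so their neighbourhoods can have arbitrarily large VC-dimension~\cite[Example 1]{PG}. We know of no earlier upper bound on $p(3)$ other than those inherited from the general bounds on $f$.

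Call a colouring \emph{one-way} if there are no distinct vertices $u,v$ and distinct colours $i,j$ such that $u$ reaches $v$ in colour $i$ and $v$ reaches $u$ in colour $j$. Monochromatic cycles are allowed. Every transitive colouring is one-way, since in such a colouring a vertex can reach another only if it sends an arc to it. Our result is the following.

\begin{theorem}\label{thmMain}
Every finite tournament with a one-way 3-colouring has a monochromatically dominating set of size at most seven. In particular,
\[
3\leq p(3)\leq 7 .
\]
\end{theorem}

This falls short of answering Question~\ref{qSSW} in two ways. It leaves five possible values for $p(3)$, and it says nothing about colourings that are not one-way.

\section{Reduction, notation and definitions}

We first replace paths by arcs. A \emph{3-ordered tournament} is a finite tournament together with three transitive relations $\to_1,\to_2,\to_3$ on its vertex set $V$, whose union is exactly the set of arcs. We write $u\to v$, and say that $u$ \emph{beats} $v$, if there is an arc from $u$ to $v$. This arc \emph{has colour $i$} if $u\to_i v$. Thus every arc has at least one colour, and it may have more.

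A set $S\subseteq V$ \emph{dominates} a set $X\subseteq V$ if every vertex of $X\setminus S$ is beaten by some vertex of $S$. We do not require $S$ to be a subset of $X$. Let $\gamma(X)$ be the least size of a set that dominates $X$. Clearly $\gamma(\emptyset)=0$ and $\gamma(X\cup X')\leq\gamma(X)+\gamma(X')$.

\begin{proposition}\label{keyprop}
In every 3-ordered tournament, $\gamma(V)\leq 7$.
\end{proposition}

\begin{proposition}
Proposition~\ref{keyprop} implies Theorem~\ref{thmMain}.
\end{proposition}

\begin{proof}
Let $T$ have a one-way 3-colouring, and fix a linear order on its vertices. For distinct $u$ and $v$, put $u\to_i v$ if $u$ reaches $v$ in colour $i$ and, in addition, either $v$ does not reach $u$ in colour $i$, or $u$ precedes $v$ in the fixed order. We never have both $u\to_i v$ and $v\to_i u$.

Suppose that $u\to_i v\to_i w$. Then $u\neq w$, and $u$ reaches $w$ in colour $i$. If $w$ also reaches $u$ in colour $i$, then all three vertices reach one another in that colour, so $u$ precedes $v$ and $v$ precedes $w$. In either case $u\to_i w$, and hence $\to_i$ is transitive.

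Two distinct vertices are joined by an arc of $T$, so they are related by some $\to_i$ in one direction. They cannot be related by some $\to_j$ in the other direction: we have excluded $j=i$, and $j\neq i$ is excluded because the colouring is one-way. So the three relations define a 3-ordered tournament. Any set that dominates its vertex set is monochromatically dominating in $T$.
\end{proof}

From now on we work in a fixed 3-ordered tournament. Each $\to_i$ is a strict partial order. So every non-empty set $X$ has an \emph{$i$-maximal} vertex, that is, a vertex $x\in X$ for which there is no $x'\in X$ with $x'\to_i x$. Every other vertex of $X$ is either $i$-maximal too, or is beaten in colour $i$ by an $i$-maximal one.

Let $P$ and $Q$ be disjoint sets of vertices. We call $(P,Q)$ a \emph{pure pair} if there are distinct colours $i$ and $j$ such that every arc from $P$ to $Q$ has colour $i$ and every arc from $Q$ to $P$ has colour $j$. Nothing is assumed about the arcs inside $P$ or inside $Q$.

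The following observation will be used repeatedly.

\begin{lemma}\label{triangle}
No two arcs of a directed triangle have a colour in common. Hence, if two of the arcs have colours $i$ and $j$, then $i\neq j$ and the third arc has the remaining colour.
\end{lemma}

\begin{proof}
Any two arcs of the triangle are consecutive, and $u\to_i v\to_i w$ gives $u\to w$, which excludes $w\to u$.
\end{proof}

\section{Overview of the proof of Proposition~\ref{keyprop}}

Suppose for a moment that no directed cycle can be formed from arcs of just two colours. Then the union of any two colours extends to a linear order, and every arc agrees with at least two of the three resulting orders. The tournament is therefore a 2-majority tournament, and Theorem~\ref{thmMaj} applies. So the whole difficulty lies in two-coloured cycles. There are three pairs of colours, and each is dealt with in a separate step.

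We begin with colours 2 and 3. By a theorem of Sands, Sauer and Woodrow, some chain in colour 1 dominates all the vertices. In Section 4 we spend one vertex on the top of this chain, and give each vertex left undominated a \emph{level}, namely the first position in the chain from which it is beaten. Each level is dominated by a single vertex, and every arc from a lower level to a higher one has colour 1. The levels will serve as a substitute for one of the three linear orders.

Next, we descend through the levels and stop as soon as the set $U$ of vertices passed can no longer be dominated by one vertex. Two vertices still dominate it. Let $Y$ consist of the remaining levels. Choosing an extremal threshold in a single order like this is modelled on the treatment of 2-majority tournaments in~\cite{ABKKW}.

The other two pairs of colours are handled through pure pairs. Section 5 contains the main new lemma. If $(P,Q)$ is pure and no vertex of $P$ beats all of $Q$, then two vertices dominate $P$, however complicated $P$ is and however the arcs between the two sets are oriented. In Section 6 we use a second chain, lying in $U$, to split $Y$ into three parts. One is dominated by the top of the chain, one forms a pure pair with the chain in colours 1 and 3, and one forms a pure pair with $U$ in colours 1 and 2. The first two parts cost three vertices together. The last part and $U$ cost three more, which gives the total $1+3+3$ in Section 7.

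\section{Kernels and levels}

Let $i$ and $j$ be distinct colours. An \emph{$(i,j)$-kernel} of a set $X$ is a subset $K\subseteq X$ such that no arc inside $K$ has colour $i$ or $j$, and every vertex of $X\setminus K$ is beaten in colour $i$ or $j$ by a vertex of $K$.

The next lemma is a case of the theorem of Sands, Sauer and Woodrow~\cite{SSW}. For completeness we give the proof by deferred acceptance, which goes back to Gale and Shapley~\cite{GS}; see Fleiner~\cite{Fle} for the connection.

\begin{lemma}[\cite{SSW}]\label{kernel}
Let $\{i,j,l\}=\{1,2,3\}$. Every non-empty set $X$ has an $(i,j)$-kernel. Its vertices can be listed as $k_1,\dots,k_m$, where $m\geq1$ and $k_a\to_l k_b$ whenever $a<b$.
\end{lemma}

\begin{proof}
Put $X_0=X$. Given $X_s$, let $M_s$ be the set of its $i$-maximal vertices, let $K_s$ be the set of $j$-maximal vertices of $M_s$, and put $X_{s+1}=X_s\setminus(M_s\setminus K_s)$. Then $K_s\subseteq M_{s+1}$.

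We claim that every vertex of $X\setminus X_s$ is beaten in colour $j$ by a vertex of $M_s$. This is vacuous for $s=0$. Suppose that it holds for $s$. Every vertex of $M_s\setminus K_s$ is beaten in colour $j$ by a vertex of $K_s$. By transitivity, the same is then true of every vertex of $X\setminus X_s$. As $K_s\subseteq M_{s+1}$, the claim holds for $s+1$.

The sets $X_s$ eventually stop shrinking, and at that point $M_s=K_s$. No arc inside this set has colour $i$ or $j$. The other vertices of $X_s$ are beaten from it in colour $i$, and those of $X\setminus X_s$ are beaten from it in colour $j$. So it is a kernel, and in particular it is non-empty. All arcs inside it have colour $l$, so it is linearly ordered by $\to_l$.
\end{proof}

\begin{proposition}\label{levels}
Let $k_1,\dots,k_m$ be a $(2,3)$-kernel of $V$, listed as in Lemma~\ref{kernel}, and let $N$ be the set of vertices that beat $k_1$. For $v\in N$, let $\ell(v)$ be the least $j$ such that $k_j\to v$. Then $\ell(v)$ is well defined and $2\leq\ell(v)\leq m$. Moreover, if $u,v\in N$ satisfy $\ell(u)<\ell(v)$ and $u\to v$, then $u\to_1 v$.
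\end{proposition}

\begin{proof}
Since $k_1$ beats all other vertices of the kernel, $N$ is disjoint from the kernel. So each $v\in N$ is beaten by some $k_j$, and $j\neq1$.

Now let $u$ and $v$ be as in the statement, and put $j=\ell(u)$. As $j<\ell(v)$, we have $v\to k_j$. This gives a directed triangle
\[
k_j\to u\to v\to k_j .
\]
The arc from $k_j$ to $u$ does not have colour 1, since $k_1\to_1k_j\to_1u$ would contradict $u\in N$. Neither does the arc from $v$ to $k_j$, since $v\to_1k_j\to_1k_{\ell(v)}$ would contradict $k_{\ell(v)}\to v$. Thus each of these two arcs has a colour in $\{2,3\}$, and Lemma~\ref{triangle} gives $u\to_1v$.
\end{proof}

We refer to $\ell(v)$ as the \emph{level} of $v$.

\section{Domination in pure pairs}

For a pure pair $(P,Q)$, the out-neighbourhoods in $Q$ can only shrink along arcs of $P$ that have one of the two colours joining $P$ and $Q$. The third colour gives no such control, and we deal with it by an extremal choice.

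\begin{lemma}\label{pure}
Let $(P,Q)$ be a pure pair with $P\neq\emptyset$. There is a vertex $x\in P$ such that, for every $y\in Q$ that beats $x$, the set $\{x,y\}$ dominates $P$.
\end{lemma}

\begin{proof}
Let the arcs from $P$ to $Q$ have colour $i$, let those from $Q$ to $P$ have colour $j$, and let $l$ be the third colour. For $z\in P$, write $S(z)$ for the set of vertices of $Q$ beaten by $z$. We first check that, for $z,z'\in P$,
\begin{equation}\label{mono}
z\to_i z' \ \text{ or }\ z\to_j z' \quad\Longrightarrow\quad S(z')\subseteq S(z).
\end{equation}
Take $y\in S(z')$. If $z\to_iz'$, then $z\to_iz'\to_iy$, so $y\in S(z)$. If $z\to_jz'$ and $y\notin S(z)$, then $y\to_jz\to_jz'$, which contradicts $y\in S(z')$. This proves~\eqref{mono}.

Call $z\in P$ \emph{settled} if $S(z')\subseteq S(z)$ for every $z'\in P$ with $z'\to_lz$. Any $l$-maximal vertex of $P$ is settled. Among the settled vertices, choose $x$ with $|S(x)|$ as large as possible. We show that the set
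\[
B=\{z\in P: z\to x \text{ and } S(z)\not\subseteq S(x)\}
\]
is empty.

Otherwise, let $z$ be an $l$-maximal vertex of $B$. As $x$ is settled, the arc from $z$ to $x$ does not have colour $l$. By~\eqref{mono} and the definition of $B$, we get $S(x)\subsetneq S(z)$.

Consider any $z'\in P$ with $z'\to_lz$, and suppose that $S(z')\not\subseteq S(x)$. Then $z'\neq x$. Also $z'\notin B$ by the choice of $z$, so $x\to z'$. By~\eqref{mono} this arc has neither colour $i$ nor colour $j$. Hence $x\to_lz'\to_lz$, which contradicts $z\to x$. It follows that $S(z')\subseteq S(x)\subseteq S(z)$ for every such $z'$. So $z$ is settled and $|S(z)|>|S(x)|$, contrary to the choice of $x$. Thus $B=\emptyset$.

Finally, let $y\in Q$ beat $x$, and let $z\in P$ be a vertex that $\{x\}$ does not dominate. Then $z\to x$, so $S(z)\subseteq S(x)$. Since $y\notin S(x)$, we have $y\notin S(z)$, and therefore $y\to z$.
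\end{proof}

Applying the lemma to both sides of the pair, we can save a vertex.

\begin{corollary}\label{purecor}
Let $(P,Q)$ be a pure pair of non-empty sets. Suppose that no vertex of $P$ beats all of $Q$, and no vertex of $Q$ beats all of $P$. Then $\gamma(P\cup Q)\leq3$.
\end{corollary}

\begin{proof}
Let $x\in P$ and $y\in Q$ be the vertices given by Lemma~\ref{pure} for $(P,Q)$ and $(Q,P)$, respectively. By symmetry we may assume that $y\to x$, so that $\{x,y\}$ dominates $P$. Some $x'\in P$ beats $y$, and then $\{y,x'\}$ dominates $Q$. Hence $\{x,x',y\}$ dominates $P\cup Q$.
\end{proof}

\section{Existence of pure pairs across a cut}

A cut between two levels controls the colours of the crossing arcs in one direction only. We now show that, at the cost of three vertices, we can control them in the other direction as well.

\begin{proposition}\label{cut}
Let $U$ and $Y$ be disjoint sets with $U\neq\emptyset$, and suppose that every arc from $Y$ to $U$ has colour 1. Then there is a set $Y_1\subseteq Y$ such that $(U,Y_1)$ is a pure pair and $\gamma(Y\setminus Y_1)\leq3$.
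\end{proposition}

\begin{proof}
By Lemma~\ref{kernel}, $U$ has a $(1,3)$-kernel $L$, and some $t\in L$ beats all other vertices of $L$ in colour 2. Define
\[
Y_1=\{y\in Y: y\text{ beats every vertex of }L\},\qquad
Y_2=\{y\in Y\setminus Y_1: y\to t\}.
\]

\emph{The pair $(U,Y_1)$ is pure.} Let $u\in U$ and $y\in Y_1$, with $u\to y$. Then $u\notin L$, so there is $w\in L$ with $w\to_1u$ or $w\to_3u$. We have $y\to_1w$, so the first option would give $y\to u$, which is false. Hence $w\to_3u$. Lemma~\ref{triangle}, applied to the triangle $w\to u\to y\to w$, gives $u\to_2y$. So all arcs from $U$ to $Y_1$ have colour 2, while those from $Y_1$ to $U$ have colour 1.

\emph{The pair $(Y_2,L)$ is pure.} Let $w\in L$ and $y\in Y_2$, with $w\to y$. Since $y\to_1t$, we have $w\neq t$, and so $t\to_2w$. Lemma~\ref{triangle}, applied to the triangle $t\to w\to y\to t$, gives $w\to_3y$. So all arcs from $L$ to $Y_2$ have colour 3, while those from $Y_2$ to $L$ have colour 1.

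Suppose that $Y_2$ is non-empty, and let $x\in Y_2$ be the vertex given by Lemma~\ref{pure} for $(Y_2,L)$. As $x\notin Y_1$, some $w\in L$ beats $x$, and $\{x,w\}$ dominates $Y_2$. Thus $\gamma(Y_2)\leq2$, whether or not $Y_2$ is empty. Every vertex of $Y\setminus(Y_1\cup Y_2)$ is beaten by $t$, so $\gamma(Y\setminus Y_1)\leq3$.
\end{proof}

\section{The final count}

\begin{proof}[Proof of Proposition~\ref{keyprop}]
Assume for a contradiction that $\gamma(V)\geq8$. Take $k_1,\dots,k_m$, $N$ and $\ell$ as in Proposition~\ref{levels}. The vertex $k_1$ dominates $V\setminus N$, so
\begin{equation}\label{big}
\gamma(N)\geq7 .
\end{equation}

For $2\leq j\leq m+1$, put $U_j=\{v\in N:\ell(v)\geq j\}$. Then $U_2=N$ and $U_{m+1}=\emptyset$. So there is a largest $j$ with $\gamma(U_j)\geq2$, and it satisfies $j\leq m$. Write $U=U_j$ and $Y=N\setminus U$. We have $\gamma(U_{j+1})\leq1$, and $k_j$ beats every vertex of level $j$. Hence
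\[
\gamma(U)=2 .
\]

The levels in $Y$ are lower than those in $U$, so by Proposition~\ref{levels} every arc from $Y$ to $U$ has colour 1. Let $Y_1$ be the set given by Proposition~\ref{cut}. We claim that $\gamma(U\cup Y_1)\leq3$.

\emph{Case 1: $Y_1$ is empty, or some vertex of $U$ beats all of $Y_1$.} Then $\gamma(Y_1)\leq1$, and the claim follows from $\gamma(U)=2$.

\emph{Case 2: $Y_1$ is non-empty, and no vertex of $U$ beats all of $Y_1$.} Since $\gamma(U)=2$, no vertex of $Y_1$ beats all of $U$ either. The pair $(U,Y_1)$ is pure, so the claim follows from Corollary~\ref{purecor}.

We conclude that
\[
\gamma(N)\leq\gamma(U\cup Y_1)+\gamma(Y\setminus Y_1)\leq3+3=6,
\]
which contradicts~\eqref{big}. This proves Proposition~\ref{keyprop}, and with it Theorem~\ref{thmMain}.
\end{proof}

\section{Concluding Remarks}

P\'alv\"olgyi and Gy\'arf\'as call a set $S$ in a transitively coloured tournament an \emph{enclosure set} if every vertex $b\notin S$ lies on a monochromatic path $a\to b\to c$ with $a,c\in S$. They show that a tournament with a transitive $k$-colouring has an enclosure set of size at most $2^kp(k)$~\cite[Corollary 1]{PG}. Theorem~\ref{thmMain} therefore has the following consequence.

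\begin{corollary}
Every tournament with a transitive 3-colouring has an enclosure set of size at most 56.
\end{corollary}

Our argument pays separately for the cycles in each of the three pairs of colours. We know of no example in which these costs really add up, or even of one that needs four vertices.

\begin{question}
Is $p(3)=3$?
\end{question}

For a colouring that is not one-way, the relations $\to_i$ of Section 2 may contain opposite arcs of different colours. Lemma~\ref{kernel} survives this, but Lemma~\ref{triangle} does not: two arcs of one colour may be closed into a directed triangle by an arc of another. The levels of Proposition~\ref{levels} then need not be monotone along both colours 2 and 3, and the proof of~\eqref{mono} also breaks down.

\begin{question}
Does Theorem~\ref{thmMain} hold for all 3-colourings? More strongly, is $f(3)=p(3)$?
\end{question}

\begin{thebibliography}{9}

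\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka and P. Winkler, \emph{Dominating sets in $k$-majority tournaments}, J. Combin. Theory Ser. B 96 (2006), 374--387.

\bibitem{BDH} L. Beaudou, L. Devroye and G. Hahn, \emph{A lower bound on the size of an absorbing set in an arc-coloured tournament}, arXiv:1708.08891.

\bibitem{BLT} N. Bousquet, W. Lochet and S. Thomass\'e, \emph{A proof of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture}, J. Combin. Theory Ser. B 137 (2019), 316--319; arXiv:1703.08123.

\bibitem{CN} P. Colinot and A. Newman, \emph{Elections, fractional dichromatic number and domination in tournaments and digraphs}, arXiv:2609.35186.

\bibitem{Fle} T. Fleiner, \emph{A fixed-point approach to stable matchings and some applications}, Math. Oper. Res. 28 (2003), 103--126.

\bibitem{GS} D. Gale and L. S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly 69 (1962), 9--15.

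\bibitem{PG} D. P\'alv\"olgyi and A. Gy\'arf\'as, \emph{Domination in transitive colorings of tournaments}, J. Combin. Theory Ser. B 107 (2014), 1--11; arXiv:1302.4677 (whose numbering we follow).

\bibitem{SSW} B. Sands, N. Sauer and R. Woodrow, \emph{On monochromatic paths in edge-coloured digraphs}, J. Combin. Theory Ser. B 33 (1982), 271--275.

\end{thebibliography}

\end{document}
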